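\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{opr}{Open Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\nn}[1]{\left\|#1\right\|_2}

\begin{document}
\title[Semi-regular masas in crossed products]{Semi-regular masas in crossed products: rigidity and a Dye-type theorem}
\author{Claude}
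\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of an ergodic action of an abelian group $G$ on a von Neumann algebra $Q$ is remembered by the masa $L(G)\subseteq Q\rtimes G$, when the Kronecker subalgebra is central and carries a faithful action. We show that the masa depends only on the closure of $G$ in $\Aut(Q)$. In particular, there are continuum many pairwise disjoint ergodic transformations, none with discrete spectrum, whose masas are conjugate. In the opposite direction, we prove that the masa determines a $\Z$-action up to time reversal, and we describe all of its isomorphisms, whenever a partial rigidity constant is less than $1/2$. The two results give exact criteria. The masa of an infinite ergodic nilsystem determines it if and only if it is not a rotation. The masa of an ergodic $C^1$ Anzai skew product determines it if and only if the degree is nonzero. The masa of the product of an irrational rotation with a weakly mixing $W^*$-dynamical system, of any type, determines the product if and only if the weakly mixing factor is not rigid.
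\end{abstract}
\maketitle

\section{Introduction}

An action of a discrete group $G$ on a von Neumann algebra $Q$ produces an inclusion $L(G)\subseteq Q\rtimes G$, and a basic problem is to decide how much of the dynamics can be read from this inclusion. For an ergodic action of an abelian group, $L(G)$ is a masa. Nielsen \cite{Ni} and Packer \cite{Pa} showed, for abelian $Q$, that its normalizer is governed by the point spectrum. Bannon, Cameron, Chifan, Mukherjee, Smith and Wiggins \cite{BC+} extended this to arbitrary discrete groups and ergodic $W^*$-dynamical systems, using quasinormalizers, and described the Furstenberg--Zimmer tower in the same terms. These results locate the crossed products of certain subsystems inside $Q\rtimes G$. They do not say whether the inclusion determines the action.

That question was raised by Neshveyev and St\o rmer \cite{NS}. For an ergodic transformation of a nonatomic probability space, Dixmier's three kinds of masa \cite{Di} all occur. If the spectrum is discrete, the masa is Cartan, and all such masas are conjugate by Dye's theorem \cite{Dy,FM}. If the transformation is weakly mixing, the masa is singular, and it was conjectured in \cite{NS} that it determines the transformation. If there are infinitely many eigenvalues, the masa is \emph{semi-regular}: its normalizer generates a factor. This last class contains all infinite ergodic nilsystems and all ergodic extensions of irrational rotations, and it is the subject of the present paper.

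The closest earlier results are the following. Neshveyev and St\o rmer proved their conjecture under the additional assumption that the coefficient algebras are unitarily conjugate. Popa \cite{Po} obtained rigidity of the inclusion for actions with a clustering property, such as Bernoulli shifts. Chifan and Das \cite{CD} obtained it for nontrivial mixing extensions of free distal actions of i.c.c.\ groups. The last two arguments rest on mixing properties which distal systems do not have. Semi-regular masas have been distinguished by their normalizing towers (see \cite{WW}), but we know of no earlier solution of the isomorphism problem for the masas of, say, the maps $(x,y)\mapsto(x+\lambda,y+x)$ on the torus.

We work with ergodic $W^*$-dynamical systems $\fQ=(Q,G,\alpha,\rho)$, where $G$ is countably infinite and abelian and $Q$ has separable predual. The state $\rho$ need not be a trace. We call $\fQ$ \emph{central} if its eigenoperators lie in the center of $Q$, which is automatic when $Q$ is abelian. We call it \emph{semi-regular} if it is central and its eigenvalues are dense in $\widehat G$. For $G=\Z$, density means that there are infinitely many eigenvalues. Two systems have \emph{conjugate masas} if an isomorphism of their crossed products carries one group algebra onto the other. Section \ref{sec:background} collects the background.

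Section \ref{sec:closure} shows that a semi-regular masa can forget a great deal. The \emph{weak closure} of $\fQ$ is the closure of $\alpha(G)$ in the Polish group $\Aut(Q,\rho)$.

\begin{thmx}\label{thmA}
Two semi-regular systems $(Q,G,\alpha,\rho)$ and $(Q,G',\alpha',\rho)$ with the same weak closure have conjugate masas.
\end{thmx}

A $\Z$-system is \emph{rigid} if $\alpha^{s_n}\to\id$ for some sequence $s_n\to\infty$. Let $R_\lambda$ denote the rotation of $\T$ by $\lambda$.

\begin{thmx}\label{thmB}
Let $\fQ$ be a rigid semi-regular $\Z$-system. For almost every $\lambda\in\T$, the system $\fQ\otimes R_\lambda$ is semi-regular and is conjugate neither to $\fQ$ nor to its inverse, but $\fQ$ and $\fQ\otimes R_\lambda$ have conjugate masas.
\end{thmx}

Section \ref{sec:rigidity} goes in the other direction. To a semi-regular $\Z$-system we attach a number $r(\fQ)\in[0,1]$ (Definition \ref{def:r}). It measures the largest proportion of the Kronecker factor over which large powers of $\alpha$ can be close to the identity, and it equals $1$ exactly when $\fQ$ is rigid.

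\begin{thmx}\label{thmC}
Let $\fQ=(Q,\Z,\alpha,\rho)$ be semi-regular with $r(\fQ)<1/2$, and let $\fQ'=(Q',\Z,\alpha',\rho')$ be any central ergodic system. Write $u$ and $w$ for the unitaries implementing $\alpha$ and $\alpha'$. Suppose that $\Theta:Q'\rtimes\Z\to Q\rtimes\Z$ is an isomorphism with $\Theta(L(\Z))=L(\Z)$. Then there are a sign $\epsilon=\pm1$, a scalar $\lambda\in\T$, a unitary $W$ normalizing $L(\Z)$, and a state-preserving isomorphism $\theta:Q'\to Q$ with $\theta\circ\alpha'=\alpha^\epsilon\circ\theta$, such that
\[
\Theta(qw^n)=\lambda^n\,W\theta(q)u^{\epsilon n}W^*\qquad(q\in Q',\ n\in\Z).
\]
\end{thmx}

The main step is to show that a normalizing unitary which almost commutes with a suitable finite set acts as a single rotation on most of the circle. The proof uses two commuting projections on $L^2$ of the normalizing algebra, and needs neither mixing nor entropy.

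Say that a $\Z$-system is \emph{determined by its masa} if every central ergodic $\Z$-system with a conjugate masa is conjugate to it or to its inverse. In Section \ref{sec:examples} we combine Theorems \ref{thmB} and \ref{thmC} to obtain necessary and sufficient conditions.

\begin{thmx}\label{thmD}
\begin{enumerate}
\item Let $\fQ_0$ be a weakly mixing $\Z$-system on a von Neumann algebra with separable predual, and let $R$ be an ergodic rotation of an infinite compact metrizable abelian group. Then $\fQ_0\otimes R$ is determined by its masa if and only if $\fQ_0$ is not rigid. If $\fQ_0$ is rigid, the masas of $\fQ_0\otimes R_\lambda$ are mutually conjugate for all $\lambda$ in a conull subset of $\T$.
\item An ergodic nilsystem on an infinite nilmanifold is determined by its masa if and only if it is not isomorphic to a rotation.
\item An ergodic skew product $(x,y)\mapsto(x+\lambda,y+\phi(x))$ on $(\R/\Z)^2$, with $\phi$ of class $C^1$, is determined by its masa if and only if $\deg\phi\neq0$.
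\end{enumerate}
\end{thmx}

Thus the inclusion can forget a compact system completely and yet remember a system whose Furstenberg--Zimmer tower has height two, including its Kronecker factor. Part (1) applies, for instance, to free shifts and to Bernoulli shifts on type III factors. We also use Theorem \ref{thmA} to exhibit continuum many pairwise disjoint transformations with the same masa (Corollary \ref{cor:gauss}).

These results fall short of a classification of all semi-regular systems. The range $1/2\leqslant r<1$ remains undecided, and we prove no converse to Theorem \ref{thmA}. The singular case of \cite{NS} is not addressed here.

\section{Background and Preliminaries}\label{sec:background}

In this section we fix notation and record the facts about normalizers that are used later.

\subsection{$W^*$-dynamical systems}
Let $\fQ=(Q,G,\alpha,\rho)$ be ergodic, with $\rho$ a faithful normal invariant state. Put $M=Q\rtimes G$ and $P=L(G)$. For $x=\sum_g x_gu_g\in M$, set $\varphi(x)=\rho(x_0)$ and $\nn{x}=\varphi(x^*x)^{1/2}$, so that $\nn x^2=\sum_g\nn{x_g}^2$. Ergodicity implies that $P$ is a masa. It lies in the centralizer $M^\varphi$, and $E_P(x)=\sum_g\rho(x_g)u_g$ is a $\varphi$-preserving expectation onto it.

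On bounded sets, $\nn{\cdot}$ induces the strong topology. Right multiplication by a contraction in $M^\varphi$ is a $\nn\cdot$-contraction, and right multiplication by a unitary in $M^\varphi$ is an isometry. The group $\Aut(Q,\rho)$ carries the topology of pointwise $\nn\cdot$-convergence. For $p=\sum_g p_gu_g\in P$ and $q\in Q$ we have
\begin{equation}\label{eq:comm}
\nn{[p,q]}^2=\sum_g|p_g|^2\nn{\alpha_g(q)-q}^2\leqslant4\nn p^2\nn q^2 .
\end{equation}

A character $\chi\in\widehat G$ is an \emph{eigenvalue} if $\alpha_g(e)=\chi(g)e$ for some nonzero $e\in Q$ and all $g$. By ergodicity, $e$ is a multiple of a unitary and is unique up to a scalar. The eigenvalues form a countable group $E$, and the eigenunitaries generate the \emph{Kronecker subalgebra} $Q_K$. The system is \emph{weakly mixing} if $Q_K=\mathbb C$.

Suppose that $\fQ$ is central. The eigenunitaries then form an abelian group containing the divisible group $\T$, so we may choose them with $e_\chi e_{\chi'}=e_{\chi\chi'}$. We write $Q_K=L^\infty(K,m)$, with $m$ induced by $\rho$, and let $E_K:Q\to Q_K$ be the $\rho$-preserving expectation. We have
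\begin{equation}\label{eq:weyl}
e_\chi^*u_ge_\chi=\chi(g)u_g .
\end{equation}

\subsection{The normalizing algebra}
Let $\N(P)$ be the group of unitaries of $M$ that normalize $P$, and put $N=\N(P)''$. Identify $P$ with $L^\infty(\widehat G)$. We write $\tau$ for the restriction of $\varphi$ to $N$.

\begin{lem}\label{lem:basic}
Let $\fQ$ be central and ergodic.
\begin{enumerate}
\item $N=Q_K\rtimes G\subseteq M^\varphi$. This is the group measure space algebra of the translation action of $E$ on $\widehat G$, with Cartan subalgebra $P$. It is a factor if and only if $\fQ$ is semi-regular.
\item The transformations of $\widehat G$ induced by $\N(P)$ are exactly the measure-preserving automorphisms $\Xi$ with $\Xi(t)t^{-1}\in E$ almost everywhere.
\item For every $x\in M$, we have $\nn{e_\chi^*xe_\chi-x}\to0$ as $\chi\in E$ tends to $1$ in $\widehat G$.
\item If $\fQ$ is semi-regular, then $Q_K'\cap M=Q$.
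\item If $\fQ$ is semi-regular and its masa is conjugate to that of a central ergodic system $\fQ'$, then $\fQ'$ is semi-regular and the isomorphism preserves the canonical states.
\end{enumerate}
\end{lem}

\begin{proof}
The equality $N=Q_K\rtimes G$ is due to Packer \cite{Pa} for abelian $Q$. In general it is contained in \cite[Theorem A and \S4.1]{BC+}; see also \cite[Theorem 2.1]{NS} and the remark following it. The inclusion $N\subseteq M^\varphi$ holds because $Q_K$ is central in $Q$. The rest of (1) follows from \eqref{eq:weyl}, since $E$ acts freely on $\widehat G$ and is ergodic exactly when it is dense. Part (2) is the usual description of the normalizer of a Cartan subalgebra \cite{FM}. Parts (3) and (4) follow from $e_\chi^*xe_\chi=\sum_g\chi(g)x_gu_g$.

For (5), the isomorphism identifies the normalizing algebras. Hence both are II$_1$ factors and their traces agree. A normal expectation onto a masa is unique: it is constant on the weakly closed convex hull of $\{vxv^*:v\in\U(P)\}$, and this hull meets $P$ by the Markov--Kakutani theorem. So $\varphi=\tau\circ E_P$ is preserved.
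\end{proof}

\begin{lem}\label{lem:patch}
Let $\fQ$ be semi-regular. Let $p_1,\dots,p_J\in P$ be projections with sum $1$, and let $e_1,\dots,e_J$ be eigenunitaries. There is $W\in\N(P)$ with
\[
\Big\|W-\sum_je_jp_j\Big\|_2^2\leqslant2\sum_j\nn{[e_j,p_j]}^2 .
\]
\end{lem}

\begin{proof}
Put $q_j=p_j\,e_j^*p_je_j$. Both $q_j$ and $e_jq_je_j^*$ lie under $p_j$. Hence $\sum_je_jq_j$ is a partial isometry normalizing $P$, and by ergodicity of $E$ it extends to some $W\in\N(P)$. Both $W$ and $\sum_je_jp_j$ are at distance $\big(\sum_j\tau(p_j-q_j)\big)^{1/2}$ from this partial isometry, and $\tau(p_j-q_j)=\frac12\nn{[e_j,p_j]}^2$.
\end{proof}

Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $Z(\fQ)$ be the set of $(z_n)$ in the tracial ultrapower $P^\omega$ such that $\lim_\omega\nn{[z_n,q]}=\lim_\omega\nn{[z_n^*,q]}=0$ for all $q\in Q$. It is a $*$-algebra, and by \eqref{eq:comm} it is well defined and $\nn\cdot$-closed. Thus it is a von Neumann subalgebra of $P^\omega$. It contains $(u_{g_n})$ whenever $\alpha_{g_n}\to\id$.

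\section{Weak closures and isomorphisms of masas}\label{sec:closure}

In this section we prove Theorems \ref{thmA} and \ref{thmB}. In both cases the isomorphism is a limit of inner automorphisms of a larger crossed product.

\subsection{An intertwining criterion}
The next lemma adapts to masas the one-sided intertwining argument familiar from the work of McDuff \cite{Mc} and from the classification of $C^*$-algebras \cite[Proposition 2.3.5]{Ro}.

\begin{lem}\label{lem:intertwine}
Let $M\subseteq\widetilde M$ be von Neumann algebras with separable predual. Let $\varphi$ be a faithful normal state on $\widetilde M$ that is preserved by an expectation $E_M$ onto $M$. Let $P\subseteq M$ and $\widetilde P\subseteq\widetilde M$ be masas with $P\subseteq\widetilde P$. Suppose that there are unitaries $W_n\in\widetilde M^\varphi$ normalizing $\widetilde P$ such that
\begin{enumerate}
\item[(a)] $\nn{W_n^*xW_n-x}\to0$ for all $x\in M$;
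\item[(b)] $\nn{W_n^*yW_n-E_M(W_n^*yW_n)}\to0$ for all $y\in\widetilde M$.
\end{enumerate}
Then there is an isomorphism $\Theta:M\to\widetilde M$ with $\Theta(P)=\widetilde P$.
\end{lem}

\begin{proof}
Let $(x_j)$ and $(y_j)$ be $\nn\cdot$-dense in the unit balls of $M$ and $\widetilde M$. We choose unitaries $V_k$ among the $W_n$ inductively, and put $U_k=V_1\cdots V_k$ and $z_{k,j}=E_M(U_k^*y_jU_k)$. By (a) and (b), we can choose $V_k$ so that
\[
\nn{V_kxV_k^*-x}<2^{-k}\quad\text{for }x\in\{x_j:j\leqslant k\}\cup\{z_{i,j}:j\leqslant i<k\},
\]
and so that $\nn{U_k^*y_jU_k-z_{k,j}}<2^{-k}$ for $j\leqslant k$.

The maps $\Ad U_k$ are $\nn\cdot$-isometries, so $U_kxU_k^*$ converges strongly for every $x\in M$. Applying this to $x^*$ as well, we see that the limit $\Theta$ is a $\varphi$-preserving $*$-homomorphism. It is therefore injective and normal. Moreover $\nn{\Theta(z_{k,j})-y_j}\leqslant2^{1-k}$ and $\|z_{k,j}\|\leqslant1$, so $\Theta$ is onto. Finally $\Theta(P)\subseteq\widetilde P$, and equality holds because $\Theta(P)$ is a masa.
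\end{proof}

Each of (a) and (b) defines a $\nn\cdot$-closed subspace. When $M=Q\rtimes G$, it is therefore enough to check (a) on $Q$ and on the $u_g$. Suppose also that $\widetilde M$ is densely spanned by the products $xy$, where $x\in M$ and $y$ is a word in some set of unitaries of $\widetilde M^\varphi$ and their adjoints. Given (a), condition (b) holds as soon as, for each $y$ in that set, there are unitaries $v_n\in M^\varphi$ with $\nn{W_n^*yW_n-v_n}\to0$. By separability and a diagonal argument, it suffices to meet finitely many of these requirements at a time, up to a given $\eps$.

\subsection{Dense subgroups}

\begin{prop}\label{prop:dense}
Let $\widetilde\fQ=(Q,\Gamma,\alpha,\rho)$ be semi-regular, and let $G\subseteq\Gamma$ be a subgroup such that $\alpha(G)$ is dense in $\alpha(\Gamma)$. Then the masas $L(G)\subseteq Q\rtimes G$ and $L(\Gamma)\subseteq Q\rtimes\Gamma$ are conjugate.
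\end{prop}

\begin{proof}
By density, $G$ acts ergodically. Put $P=L(G)$, $\widetilde P=L(\Gamma)$ and $Z=Z(\widetilde\fQ)\subseteq\widetilde P^\omega$.

\medskip\noindent\textbf{Step 1.} \emph{There is a homomorphism $c:\Gamma\to\U(Z)$ which is trivial on $G$ and satisfies $c_\gamma u_\gamma\in P^\omega$ for all $\gamma\in\Gamma$.}

Consider the abelian group
\[
D=\{(\gamma,d)\in\Gamma\times\U(Z):du_\gamma\in P^\omega\}.
\]
Its projection to $\Gamma$ is onto: if $g_n\in G$ and $\alpha_{g_n}\to\alpha_\gamma$, take $d=(u_{g_n-\gamma})$. The kernel is $\U(Z\cap P^\omega)$, which is divisible. The induced map $D/(G\times\{1\})\to\Gamma/G$ has the same kernel, so it splits. The preimage in $D$ of a splitting is the graph of the required homomorphism.

\medskip\noindent\textbf{Step 2.} \emph{Construction of the normalizers.}

Fix a finite set $S\subseteq\Gamma$ and $\eps>0$. Every point of the joint spectrum of $(c_\gamma)_{\gamma\in S}$ is the restriction to $S$ of a character of $\Gamma$, and $E$ is dense in $\widehat\Gamma$. By Borel functional calculus there are $\chi_1,\dots,\chi_J\in E$ and projections $p_1,\dots,p_J\in Z$ with sum $1$ such that
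\[
\Big\|c_\gamma-\sum_j\chi_j(\gamma)p_j\Big\|<\eps\qquad(\gamma\in S).
\]
Lift the $p_j$ to partitions of unity $(p_{n,j})_j$ in $\widetilde P$, and put $X_n=\sum_je_{\chi_j}p_{n,j}$.

Along $\omega$, the $p_{n,j}$ asymptotically commute with $Q$, and in particular with the $e_{\chi_j}$. Lemma \ref{lem:patch} gives $W_n\in\N(\widetilde P)$ with $\lim_\omega\nn{W_n-X_n}=0$. Since the $e_{\chi_j}$ are central in $Q$, we have $\lim_\omega\nn{[W_n,q]}=0$ for all $q\in Q$. By \eqref{eq:weyl},
\[
u_\gamma X_n=X_n\Big(\sum_j\chi_j(\gamma)p_{n,j}\Big)u_\gamma .
\]
Hence, for $\gamma\in S$, the element $(W_n^*u_\gamma W_n)$ is within $\eps$ of $c_\gamma u_\gamma$. The latter is a unitary of $P^\omega$, and it equals $u_\gamma$ when $\gamma\in G$. Lemma \ref{lem:intertwine} and the remarks following it now apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Semi-regular actions are faithful, so we regard $G$ and $G'$ as dense subgroups of their common weak closure $H$. This is an abelian Polish group, which we write additively. Every dense subgroup of $H$ has the same eigenoperators as $H$. Let $\pi$ be the continuous homomorphism that restricts elements of $H$ to $Q_K$. A countable dense subgroup of $H$ acts semi-regularly if and only if $\pi$ is injective on it.

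We claim that if $\Gamma$ is such a subgroup, then $\pi$ is injective on $\Gamma+\Z h$ for all $h$ in a comeager subset of $H$. For $k\in\Z$ and $\gamma\in\Gamma$, let $C$ be the closed set of those $h$ with $kh+\gamma\in\ker\pi$. If $h\in\Gamma\cap C$, then $kh+\gamma=0$. By density, the same equation holds throughout the interior of $C$. So the set of $h\in C$ with $kh+\gamma\neq0$ is nowhere dense. There are only countably many pairs $(k,\gamma)$, and the claim follows.

Let $(O_i)$ be a countable base of nonempty open subsets of $H$. Using the claim, choose $h_i\in O_i$ inductively so that $\pi$ is injective on both $G+\langle h_1,\dots,h_i\rangle$ and $G'+\langle h_1,\dots,h_i\rangle$. The group $G''$ generated by all the $h_i$ is dense. Now apply Proposition \ref{prop:dense} to each of the four inclusions
\[
G\subseteq G+G''\supseteq G''\subseteq G'+G''\supseteq G'.\qedhere
\]
\end{proof}

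\subsection{Absorption of rotations}

\begin{prop}\label{prop:absorb}
Let $\fQ$ be a semi-regular $\Z$-system and let $\lambda\in\T$. Suppose that for every $\zeta\in\T$ there are integers $s_n$ with $\alpha^{s_n}\to\id$ and $\lambda^{s_n}\to\zeta$. Then no nonzero power of $\lambda$ is an eigenvalue of $\fQ$, the system $\fQ\otimes R_\lambda$ is semi-regular, and the two systems have conjugate masas.
\end{prop}

\begin{proof}
If $\alpha^{s_n}\to\id$, then $\chi^{s_n}\to1$ for every $\chi\in E$. This gives the first assertion. Let $f$ be the coordinate function on $\T$, so that $f^*uf=\lambda u$. Expanding in powers of $f$, we see that the product system is ergodic and that its eigenunitaries are the scalar multiples of the $e_\chi f^k$. Hence it is semi-regular. Its crossed product $\widetilde M$ is generated by $M$ and $f$, and both crossed products have the same masa $P$.

Fix $J\geqslant2$, and choose $(s_n)$ for $\zeta=e^{2\pi i/J}$. Then $z=(u^{s_n})$ belongs to $Z(\fQ)$, and $f^*zf=\zeta z$. For $j\in\Z/J\Z$, let $p_j$ be the spectral projection of $z$ for the half-open arc from $\zeta^j$ to $\zeta^{j+1}$. Then $fp_j=p_{j+1}f$, so each $p_j$ has trace $1/J$. Lift the $p_j$ to partitions of unity $(p_{n,j})_j$ in $P$.

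Choose $\chi_n\in E$ converging to $\lambda$, and put $d_n=e_{\chi_n}^*f$. By Lemma \ref{lem:basic}(3), applied in $\widetilde M$, the $d_n$ asymptotically commute with every element of $\widetilde M$. By taking $\chi_n$ close enough to $\lambda$, we may also assume that $\nn{[d_n,p_{n,j}]}\to0$ for every $j$. Lemma \ref{lem:patch} gives unitaries $W_n\in\widetilde M$ normalizing $P$ with
\[
\Big\|W_n-\sum_{j=0}^{J-1}d_n^{\,j}p_{n,j}\Big\|_2\to0 .
\]
They asymptotically commute with $M$ along $\omega$.

Up to errors that tend to zero along $\omega$, we have
\[
fW_n\approx\sum_{j=1}^{J}d_n^{\,j-1}p_{n,j}f,\qquad
W_ne_{\chi_n}=W_nd_n^{-1}f\approx\sum_{j=0}^{J-1}d_n^{\,j-1}p_{n,j}f .
\]
The two sums differ only in the term containing $p_{n,0}=p_{n,J}$. Therefore
\[
\lim_\omega\nn{W_n^*fW_n-e_{\chi_n}}\leqslant2J^{-1/2}.
\]
Since $e_{\chi_n}\in M^\varphi$ and $J$ is arbitrary, Lemma \ref{lem:intertwine} applies.
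\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose a strictly increasing sequence $(s_n)$ with $\alpha^{s_n}\to\id$. By Weyl's theorem, $(\lambda^{s_n})$ is equidistributed in $\T$ for almost every $\lambda$. Proposition \ref{prop:absorb} applies to every such $\lambda$. The number $\lambda$ is an eigenvalue of $\fQ\otimes R_\lambda$, but not of $\fQ$ or of its inverse.
\end{proof}

\section{Recovering a system from its masa}\label{sec:rigidity}

This section contains the proof of Theorem \ref{thmC}. Throughout, $\fQ=(Q,\Z,\alpha,\rho)$ is semi-regular and $u=u_1$.

\subsection{A relative rigidity constant}
For a nonempty finite set $F\subseteq\U(Q)$ and $s\in\Z$, define the following function on $K$:
\[
d_s^F=\frac1{|F|}\sum_{a\in F}E_K\big(|\alpha^s(a)-a|^2\big).
\]
It satisfies $0\leqslant d_s^F\leqslant4$.

\begin{definition}\label{def:r}
The \emph{relative rigidity constant} of $\fQ$ is
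\[
r(\fQ)=\inf_{F}\ \inf_{t>0}\ \limsup_{|s|\to\infty}\ m\big(\{d_s^F<t\}\big).
\]
\end{definition}

The integral of $d_s^F$ is the average of $\nn{\alpha^s(a)-a}^2$ over $a\in F$. It follows that $r(\fQ)=1$ if and only if $\fQ$ is rigid.

Assume from now on that $r(\fQ)<1/2$. Fix numbers $\kappa$ and $\kappa'$ with
\[
\max\{r(\fQ),1/4\}<\kappa<\kappa'<1/2 .
\]
For every $s\neq0$ there is $\chi\in E$ with $\chi^s\neq1$, and then $|\alpha^s(e_\chi)-e_\chi|$ is a nonzero constant. So, by adjoining finitely many eigenunitaries to $F$ and decreasing $t$, we can fix $F$ and $t>0$ such that $d_s=d_s^F$ satisfies
\begin{equation}\label{eq:sup}
\sup_{s\neq0}m(\{d_s<t\})<\kappa .
\end{equation}

Identify $L^2(N)$ with $L^2(K\times\Z)$ by means of the expansion $\xi=\sum_s\xi_su^s$. Let $E_N$ be the $\varphi$-preserving expectation onto $N$, and define a unital completely positive map on $N$ by
\[
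\Phi(\xi)=\frac12\xi+\frac1{2|F|}\sum_{a\in F}E_N(a^*\xi a).
\]
Since $Q_K$ is central in $Q$, the map $\Phi$ acts on $L^2(K\times\Z)$ as multiplication by the function
\[
\sigma_s=\frac{1+\phi_s}2,\qquad\text{where}\quad\phi_s=\frac1{|F|}\sum_{a\in F}E_K(a^*\alpha^s(a)).
\]
We have $|\phi_s|\leqslant1$ and $d_s=2-2\operatorname{Re}\phi_s$. Hence
\begin{equation}\label{eq:symbol}
1-\frac{d_s}4\leqslant|\sigma_s|\leqslant\Big(1-\frac{d_s}4\Big)^{1/2},\qquad|1-\sigma_s|\geqslant\frac{d_s}4 .
\end{equation}

By \eqref{eq:sup} and \eqref{eq:symbol}, there is an integer $L$ such that $\Psi=\Phi^L$ satisfies $\nn{\Psi(u^s)}^2\leqslant\kappa$ for all $s\neq0$. The vectors $\Psi(u^s)$ are orthogonal and $\Psi(1)=1$. Therefore
\begin{equation}\label{eq:gap}
\nn{\Psi(p)}^2\leqslant|\tau(p)|^2+\kappa\nn{p-\tau(p)}^2\qquad(p\in P).
\end{equation}
Finally, choose $t_0>0$ so small that $(1-t_0/4)^{2L}\geqslant\kappa/\kappa'$. Let $\Pi$ be the projection on $L^2(K\times\Z)$ given by multiplication by the indicator of $\{(k,s):d_s(k)\leqslant t_0\}$. By \eqref{eq:symbol}, every $\xi\in N$ satisfies
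\begin{equation}\label{eq:Pi}
\nn{\Pi\xi}^2\leqslant\frac{\kappa'}{\kappa}\nn{\Psi(\xi)}^2,\qquad
\nn{(1-\Pi)\xi}\leqslant\frac4{t_0}\nn{\xi-\Phi(\xi)} .
\end{equation}

\subsection{Almost central normalizers}
For $V\in\U(N)$, put
\[
\eps(V)=\max_{a\in F}\nn{V^*aV-a}\leqslant2 .
\]

\begin{lem}\label{lem:module}
For $V\in\U(N)$ and $\xi\in N$, we have
\[
\nn{\Phi(V\xi)-V\Phi(\xi)}\leqslant\eps(V)\|\xi\|,\qquad
\nn{\Psi(V\xi)-V\Psi(\xi)}\leqslant L\eps(V)\|\xi\| .
\]
\end{lem}

\begin{proof}
For $a\in F$, the adjoint of $E_N(a^*V\xi a)-VE_N(a^*\xi a)$ is
\[
E_N\big(a^*\xi^*(V^*a-aV^*)\big).
\]
Its $2$-norm is at most $\|\xi\|\nn{V^*aV-a}$. Taking adjoints preserves the $2$-norm on $N$, so the first inequality follows. The second follows by iteration, because $\Phi$ contracts both the operator norm and the $2$-norm.
\end{proof}

The next lemma is the key estimate. Let $V\in\N(P)$, and put $h=V^*uVu^*\in\U(P)$. Then
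\begin{equation}\label{eq:hn}
u^nVu^{-n}=Vh^n\qquad(n\in\Z).
\end{equation}

\begin{lem}\label{lem:key}
There is a constant $C$, independent of $V\in\N(P)$ and $n\in\Z$, such that the number $v_n=1-|\tau(h^n)|^2$ satisfies
\[
(1-2\kappa'-2v_n)\,v_n\leqslant C\eps(V).
\]
\end{lem}

\begin{proof}
Write $\eps=\eps(V)$. The constants implicit in $O(\eps)$ depend only on $L$ and $t_0$. Put $\mu=\tau(h^n)$, and consider the vector
\[
\zeta=u^nVu^{-n}-\mu V=V(h^n-\mu),\qquad\nn\zeta^2=v_n .
\]
Let $\Pi_n=\Ad(u^n)\circ\Pi\circ\Ad(u^{-n})$. This is again multiplication by an indicator function on $K\times\Z$, so it commutes with $\Pi$.

By \eqref{eq:Pi}, and Lemma \ref{lem:module} with $\xi=1$,
\[
\nn{(1-\Pi_n)(u^nVu^{-n})}=\nn{(1-\Pi)V}=O(\eps).
\]
Hence $(1-\Pi)(1-\Pi_n)$ almost annihilates each of the two terms of $\zeta$. Since $1\leqslant\Pi+\Pi_n+(1-\Pi)(1-\Pi_n)$, we obtain
\begin{equation}\label{eq:cover}
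v_n\leqslant\nn{\Pi\zeta}^2+\nn{\Pi_n\zeta}^2+O(\eps).
\end{equation}

The element $h^n-\mu$ of $P$ has trace zero and operator norm at most $2$. So \eqref{eq:Pi}, Lemma \ref{lem:module} and \eqref{eq:gap} give
\[
\nn{\Pi\zeta}^2\leqslant\frac{\kappa'}\kappa\nn{\Psi(h^n-\mu)}^2+O(\eps)\leqslant\kappa'v_n+O(\eps).
\]

Next, \eqref{eq:hn} gives $u^{-n}\zeta u^n=V(1-\mu h^{-n})$. The element $1-\mu h^{-n}$ of $P$ has trace $v_n$ and operator norm at most $2$. Its trace-zero part has squared $2$-norm $|\mu|^2v_n\leqslant v_n$. The same three estimates give
\[
\nn{\Pi_n\zeta}^2=\nn{\Pi\big(V(1-\mu h^{-n})\big)}^2\leqslant\frac{\kappa'}\kappa\big(v_n^2+\kappa v_n\big)+O(\eps).
\]
Insert the last two bounds in \eqref{eq:cover}, and use $\kappa'/\kappa<2$.
\end{proof}

Thus, when $\eps(V)$ is small, there is an interval of values that $v_n$ cannot take. If $V$ also almost commutes with $u$, then $v_n$ changes too slowly to cross it.

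\begin{prop}\label{prop:rotation}
There is $\delta>0$ with the following property. If $V\in\N(P)$ satisfies $\eps(V)<\delta$ and $\nn{V^*uV-u}<\delta$, then the function $V^*uVu^*\in P$ is constant on a set of measure at least $9/10$.
\end{prop}

\begin{proof}
Put $\eta=(1-2\kappa')/4$. By Lemma \ref{lem:key}, if $v_n\leqslant\eta$ then $v_n\leqslant C\delta/(2\eta)$. Also $v_0=0$, and
\[
|v_{n+1}-v_n|\leqslant2\nn{h-1}<2\delta .
\]
Choose $\delta$ so that $2\delta\leqslant\eta/2$ and $C\delta/(2\eta)\leqslant\min\{\eta/2,1/10\}$. By induction, $v_n\leqslant\min\{\eta/2,1/10\}$ for all $n\geqslant0$.

Let $\nu$ be the distribution of $h$ on $\T$. We have shown that $|\widehat\nu(n)|^2\geqslant9/10$ for all $n\geqslant0$. By Wiener's lemma, $\sum_z\nu(\{z\})^2\geqslant9/10$. So $\nu$ has an atom of mass at least $9/10$.
\end{proof}

\subsection{The isomorphism theorem}

\begin{proof}[Proof of Theorem \ref{thmC}]
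Identify the two crossed products by means of $\Theta$. By Lemma \ref{lem:basic}(5), the system $\fQ'$ is semi-regular and the two states agree. Let $E'$ be the group of eigenvalues of $\fQ'$, and let $(f_\beta)_{\beta\in E'}$ be a multiplicative family of eigenunitaries.

Both $u$ and $w$ are Haar unitaries generating $P$. Identify $P$ with $L^\infty(\R/\Z)$ so that $w(x)=e^{2\pi ix}$. Then $u$ becomes a function $u(x)$. For $\beta=e^{2\pi ib}\in E'$ we have $(f_\beta^*uf_\beta)(x)=u(x+b)$.

\medskip\noindent\textbf{Step 1.} \emph{There are $a\in\R$ and $b_0>0$ such that, whenever $|b|<b_0$, the equation $u(x+b)=e^{2\pi iab}u(x)$ holds on a set of measure at least $9/10$.}

Let $\mathcal C$ be the set of pairs $(b,\chi)\in\R\times\T$ such that $u(x+b)=\chi u(x)$ on a set of measure at least $9/10$. Translation is continuous in measure, so $\mathcal C$ is closed. For each $b$ there is at most one such $\chi$.

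Apply Lemma \ref{lem:basic}(3) to $\fQ'$. It shows that Proposition \ref{prop:rotation} applies to $V=f_\beta$ for all $\beta\in E'$ close to $1$. As $E'$ is dense, there is $b_0>0$ such that $\mathcal C$ contains a pair $(b,\chi(b))$ for every $|b|<b_0$. The function $\chi$ has closed graph and compact range, so it is continuous. Three sets of measure at least $9/10$ have an intersection of positive measure. Hence $\chi(b+b')=\chi(b)\chi(b')$ whenever all three terms are defined. It follows that $\chi(b)=e^{2\pi iab}$ for some $a\in\R$.

\medskip\noindent\textbf{Step 2.} \emph{After replacing $w$ by $w^*$ if necessary, there is $\lambda\in\T$ such that $w=\lambda u$ on a set $S$ of positive measure.}

Put $y(x)=u(x)e^{-2\pi iax}$ for $x\in[0,1)$. By Step 1 and Fubini's theorem, the set of pairs $(x,x')$ with $y(x)=y(x')$ has positive measure. So $y$ is constant on a set $S$ of positive measure. The distribution of $u$ has no atoms, so $a\neq0$. We may shrink $S$ so that it lies in an interval of length less than $1/|a|$.

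The image under $u$ of Lebesgue measure on $S$ then has density $1/|a|$ on a set of positive measure. On the other hand, $1_S$ is a function of $u$, and $u$ is a Haar unitary. So this density takes only the values $0$ and $1$. Thus $a=\pm1$. Replacing $w$ by $w^*$ amounts to replacing $\alpha'$ by its inverse, and accounts for the sign $\epsilon$.

\medskip\noindent\textbf{Step 3.} \emph{There is $W_1\in\N(P)$ with $w=\lambda W_1uW_1^*$.}

For $\beta=e^{2\pi ib}\in E'$, Lemma \ref{lem:basic}(2) gives
\begin{equation}\label{eq:E}
u(x+b)/u(x)\in E\quad\text{almost everywhere}.
\end{equation}
If $b$ is small, then $S\cap(S-b)$ has positive measure, and on this set the quotient in \eqref{eq:E} equals $\beta$. So $\beta\in E$. A dense subgroup of $\T$ is generated by its elements in any neighborhood of $1$. Hence $E'\subseteq E$.

By \eqref{eq:E}, the set on which $\overline\lambda wu^*$ takes values in $E$ is now invariant under $E'$. It contains $S$, so it is conull by ergodicity of $E'$. Since $\overline\lambda w$ is a Haar unitary generating $P$, we have $\overline\lambda w=\Xi(u)$ for a measure-preserving automorphism $\Xi$ of $\T$. We have just shown that $\Xi(z)z^{-1}\in E$ almost everywhere. Lemma \ref{lem:basic}(2) provides $W_1$.

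\medskip\noindent\textbf{Step 4.} \emph{The coefficient algebras are conjugate.}

Composing $\Theta$ with $\Ad W_1^*$, we may assume that $w=\lambda u$. For $\chi\in E$ we have $e_\chi^*we_\chi=\chi w$. So Lemma \ref{lem:basic}(2), applied to $\fQ'$, gives $\chi\in E'$. Thus $E=E'$. For $\beta\in E$, the unitaries $f_\beta$ and $e_\beta$ induce the same automorphism of the masa $P$. Hence $c_\beta=f_\beta e_\beta^*$ belongs to $\U(P)$.

Since $e_\beta$ commutes with $Q$, we have $\eps(c_\beta)=\eps(f_\beta)$. This tends to $0$ as $\beta\to1$ in $\T$. By \eqref{eq:gap} and Lemma \ref{lem:module},
\[
(1-\sqrt\kappa)\nn{c_\beta-\tau(c_\beta)}\leqslant\nn{\Psi(c_\beta)-c_\beta}\leqslant L\eps(c_\beta).
\]
Therefore $|\tau(c_\beta)|\to1$ as $\beta\to1$.

Define a unitary representation $\pi$ of the discrete group $E$ on $L^2(P)$ by
\[
\pi_\beta(\xi)=f_\beta\xi e_\beta^*=c_\beta\,(e_\beta\xi e_\beta^*).
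\]
Let $\nu$ be the spectral measure on $\widehat E$ of the vector $1$, and let $\check\nu$ be its reflection. The positive definite function $\beta\mapsto|\tau(c_\beta)|^2$ is the Fourier transform of $\nu*\check\nu$. It is continuous at $1$ for the topology of $\T$, so it extends to a continuous positive definite function on $\T$. It therefore has the form $\sum_{n\in\Z}a_n\beta^n$ with $a_n\geqslant0$ summable. Hence $\nu*\check\nu$ is atomic, and so $\nu$ has an atom.

It follows that $\pi$ has an eigenvector $\xi\neq0$. The function $|\xi|$ is invariant under translation by $E$, so we may take $\xi\in\U(P)$. The eigenvector equation then says that $f_\beta\in\T\,\xi e_\beta\xi^*$ for all $\beta\in E$. Thus $(Q')_K=\xi Q_K\xi^*$. Taking relative commutants and using Lemma \ref{lem:basic}(4), we get $Q'=\xi Q\xi^*$.

Let $\theta$ be the restriction of $\Ad\xi^*$ to $Q'$. It preserves the states. It also intertwines the actions, because $\xi$ commutes with $w=\lambda u$. The theorem follows with $W=W_1\xi$; if $w$ was replaced by $w^*$ in Step 2, then $\epsilon=-1$ and $\lambda$ is replaced by $\overline\lambda$.
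\end{proof}

\section{Examples and exact criteria}\label{sec:examples}

We now compute $r$ for the systems in Theorem \ref{thmD}. By Theorems \ref{thmB} and \ref{thmC}, it suffices to show in each case that the system is semi-regular, and that it either has $r=0$ or is rigid, as appropriate.

\subsection{Products with a rotation}

\begin{proof}[Proof of Theorem \ref{thmD}(1)]
Let $R$ act on the compact group $K$. Expand an eigenoperator of $\fQ_0\otimes R$ in the characters of $K$. Its coefficients are eigenoperators of $\fQ_0$, so they are scalars. Hence the product is ergodic and semi-regular, with Kronecker subalgebra $1\otimes L^\infty(K)$.

Suppose that $\fQ_0$ is not rigid. Then there are a finite set $F\subseteq\U(Q_0)$ and $t>0$ such that, for all large $|s|$, the constant function $d_s^F$ is at least $t$. Thus $r=0$.

Suppose that $\fQ_0$ is rigid along a strictly increasing sequence $(s_n)$. Along a subsequence, $R^{s_n}$ converges. The product is then rigid along suitable differences of terms of this subsequence.

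For the last assertion, note that $(\lambda^{s_n},\lambda'^{\,s_n})$ is equidistributed in $\T^2$ for almost every pair $(\lambda,\lambda')$. For such a pair, Proposition \ref{prop:absorb} shows that the masas of $\fQ_0\otimes R_\lambda$ and $\fQ_0\otimes R_{\lambda'}$ are both conjugate to that of $\fQ_0\otimes R_\lambda\otimes R_{\lambda'}$. Fubini's theorem completes the proof.
\end{proof}

The next example shows how much a semi-regular masa can forget.

\begin{cor}\label{cor:gauss}
There are continuum many ergodic transformations, none with discrete spectrum, which are pairwise disjoint and whose masas are all conjugate.
\end{cor}

\begin{proof}
There is a Cantor set $C\subseteq\T$ on which the functions $z\mapsto z^n$ are uniformly dense in $C(C,\T)$. Such a set is called a Kronecker set, and it is independent \cite[Chapter 5]{Ru}. Partition $C$ into continuum many Cantor sets $C_i$. For each $i$, choose a point $\lambda_i\in C_i$ and a nonatomic probability measure $\nu_i$ on $C_i$.

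Identify each $(C_i,\nu_i)$ with $[0,1]$. The coordinate function then becomes an element $z_i$ of the group $H_0=L^0([0,1],\T)$ of measurable $\T$-valued functions. By the Kronecker property, $(z_i,\lambda_i)$ generates a dense subgroup of $H_0\times\T$.

The group $H_0$ acts orthogonally on $L^2([0,1])$ by multiplication, and hence acts continuously on the associated Gaussian probability space $X$. Let $T_i$ be the transformation of $X\times\T$ defined by $(z_i,\lambda_i)$. It is the product of a weakly mixing Gaussian transformation and an irrational rotation, so it is semi-regular and does not have discrete spectrum. All the $T_i$ have the same weak closure, and Theorem \ref{thmA} applies.

The maximal spectral type of $T_i$ is carried by the subgroup generated by $C_i$. By independence, any two of these subgroups meet only in $1$. So the $T_i$ have mutually singular spectral types on functions of mean zero, and are pairwise disjoint.
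\end{proof}

\subsection{Nilsystems and skew products}

\begin{lem}\label{lem:criterion}
Let $T$ be an ergodic transformation of $(X,\mu)$ with infinitely many eigenvalues. Suppose that some measurable function $a:X\to\T$ satisfies
\[
\lim_{t\to0}\ \limsup_{|s|\to\infty}\ \mu\big(\{|a\circ T^s-a|^2\leqslant t\}\big)=0 .
\]
Then $r=0$.
\end{lem}

\begin{proof}
Take $F=\{a\}$. Markov's inequality on the fibers of $X\to K$ gives
\[
m(\{d_s^F<t\})\leqslant2\mu\big(\{|a\circ T^s-a|^2\leqslant2t\}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(2)]
We use two known facts about an ergodic nilsystem. First, it can be presented as a translation of $\mathsf G/\Gamma$ in such a way that $[\mathsf G,\mathsf G]$ is connected and the Kronecker factor is $\mathsf G/[\mathsf G,\mathsf G]\Gamma$; this factor is infinite when the nilmanifold is (see \cite[\S4]{BHK}). Second, the spectrum on the orthocomplement of the eigenfunctions is Lebesgue \cite[Theorem 1.4]{ARS}.

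In particular, the system is semi-regular. If it is a rotation, it is rigid. Otherwise the fibers over $K$ are connected manifolds of positive dimension, with nonatomic conditional measures. By Rokhlin's theorem, $X$ is then isomorphic over $K$ to $K\times\T$ as a measure space.

Let $a$ be the second coordinate. For $j\neq0$ we have $E_K(a^j)=0$, so the Riemann--Lebesgue lemma gives
\[
\int\big(\overline a\cdot a\circ T^s\big)^j\,d\mu\to0\qquad(|s|\to\infty).
\]
Thus the distribution of $\overline a\cdot a\circ T^s$ tends to Haar measure, and Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(3)]
Ergodicity forces $\lambda$ to be irrational, so the system is semi-regular. Write $T^s(x,y)=(x+s\lambda,y+\phi_s(x))$ and $d=\deg\phi$. The following computations are classical; see \cite{GLL}.

By unique ergodicity of the rotation, $\phi_s'/s\to d$ uniformly. Suppose that $d\neq0$. For large $|s|$, the map $\phi_s$ is a covering of the circle of degree $sd$, with $|\phi_s'|\geqslant|sd|/2$. It therefore carries Lebesgue measure to a measure of density at most $2$. Lemma \ref{lem:criterion} applies with $a(x,y)=e^{2\pi iy}$.

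Suppose that $d=0$. Lift $\phi$ to a real $C^1$ function on the circle, and let $(q_n)$ be the denominators of the convergents of $\lambda$. Then $\phi_{q_n}-q_n\int\phi\to0$ uniformly. Indeed, this is clear for trigonometric polynomials, and the general case follows by $C^1$ approximation and the Denjoy--Koksma inequality. Hence a subsequence of $(T^{q_n})$ converges to a vertical translation. Taking differences shows that $T$ is rigid.
\end{proof}

Lemma \ref{lem:key} gives no information when $r\geqslant1/2$. The exact criteria of Theorem \ref{thmD} suggest the following question.

\begin{opr}
Let $T$ be an ergodic transformation with infinitely many eigenvalues which is not rigid. Is $T$ determined by its masa? A positive answer, together with Theorem \ref{thmB}, would show that rigidity is the only obstruction for such transformations.
\end{opr}

\begin{thebibliography}{99}

\bibitem{ARS} E. Ackelsberg, F. K. Richter and O. Shalom, \emph{On the maximal spectral type of nilsystems}, arXiv:2307.07213.

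\bibitem{BC+} J. Bannon, J. Cameron, I. Chifan, K. Mukherjee, R. Smith and A. Wiggins, \emph{Quasinormalizers in crossed products of von Neumann algebras}, arXiv preprint, 2023.

\bibitem{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and nilsequences}, Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{CD} I. Chifan and S. Das, \emph{Rigidity results for von Neumann algebras arising from mixing extensions of profinite actions of groups on probability spaces}, arXiv:1903.07143.

\bibitem{Di} J. Dixmier, \emph{Sous-anneaux ab\'eliens maximaux dans les facteurs de type fini}, Ann. of Math. \textbf{59} (1954), 279--286.

\bibitem{Dy} H. A. Dye, \emph{On groups of measure preserving transformations I, II}, Amer. J. Math. \textbf{81} (1959), 119--159; \textbf{85} (1963), 551--576.

\bibitem{FM} J. Feldman and C. C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras II}, Trans. Amer. Math. Soc. \textbf{234} (1977), 325--359.

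\bibitem{GLL} P. Gabriel, M. Lema\'nczyk and P. Liardet, \emph{Ensemble d'invariants pour les produits crois\'es de Anzai}, M\'em. Soc. Math. France \textbf{47} (1991).

\bibitem{Mc} D. McDuff, \emph{Central sequences and the hyperfinite factor}, Proc. London Math. Soc. \textbf{21} (1970), 443--461.

\bibitem{NS} S. Neshveyev and E. St\o rmer, \emph{Ergodic theory and maximal abelian subalgebras of the hyperfinite factor}, J. Funct. Anal. \textbf{195} (2002), 239--261.

\bibitem{Ni} O. A. Nielsen, \emph{Maximal abelian subalgebras of hyperfinite factors II}, J. Funct. Anal. \textbf{6} (1970), 192--202.

\bibitem{Pa} J. Packer, \emph{Point spectrum of ergodic abelian group actions and the corresponding group-measure factors}, Pacific J. Math. \textbf{119} (1985), 381--405.

\bibitem{Po} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups II}, Invent. Math. \textbf{165} (2006), 409--451.

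\bibitem{Ro} M. R\o rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002.

\bibitem{Ru} W. Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

\bibitem{WW} S. White and A. Wiggins, \emph{Semi-regular masas of transfinite length}, arXiv:math/0611615.

\end{thebibliography}
\end{document}
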